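# All eigenvalue ratios of the conformal Laplacian: critical metrics and a gap above the round sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eddaoudi showed that, in positive Yamabe classes, critical metrics of the ratio $\lambda_2/\lambda_1$ of the conformal Laplacian correspond to harmonic–Einstein maps into spheres. We characterize the critical metrics of every ratio $\lambda_k/\lambda_j$, with no assumption on signs, multiplicities or spectral gaps. We then show that, in positive Yamabe classes, the round sphere is separated from all other critical metrics of all ratios $\lambda_k/\lambda_1$ by a gap in critical value depending only on the dimension. In contrast, the critical values on $\mathbb S^n$ accumulate at $n^2/(n-2)^2$.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge3$. Put
$$L_g=\Delta_g+cS_g,\qquad c=\frac{n-2}{4(n-1)},\qquad \Delta=\nabla^*\nabla .$$
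The eigenvalues of $L_g$ are $\lambda_1<\lambda_2\le\cdots$, and $E_\nu=\ker(L_g-\nu)$. We write $g_{\mathbb S}$ for the metric of a unit sphere of any dimension.

Following [PT, E1], a smooth metric $g$ is (Clarke) *critical* for a functional $F$ if
$$F^\circ(g;\eta):=\limsup_{g'\to g,\ t\downarrow0}\frac{F(g'+t\eta)-F(g')}{t}\ge0$$
for every smooth symmetric two-tensor $\eta$. Any $C^r$ topology with $2\le r\le\infty$ may be used.

### Known results

Eddaoudi [E1, Theorem 1.1] proved the following when $\lambda_1>0$. A metric is critical for $R=\lambda_2/\lambda_1$ if and only if there are a first eigenfunction $u>0$ and a tuple $v$ of second eigenfunctions such that $\psi=v/u$ is a sphere-valued harmonic map for $\hat g=u^{4/(n-2)}g$ and
$$\psi^*g_{\mathbb S}=c(R-1)\operatorname{Ric}_{\hat g}.\tag{1}$$
He deduced that $\pi_1(M)$ is then virtually abelian of some rank $q\le n-2$, and that
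$$R\ge R_q:=1+\frac1{c(n-q-1)}.$$
Equality forces the universal cover to be the product of a round sphere and $\mathbb R^q$. In particular $R_0=\frac{n+2}{n-2}$ and $R_1=\frac{n^2}{(n-2)^2}$. A Dirac analogue of the correspondence is in [E2].

Petrides and Tewodrose [PT] give a necessary condition for criticality of general combinations of eigenvalues. Their converse needs a spectral gap condition, which restricts the position of each index in its multiplicity block. For subdifferentials of eigenvalues under arbitrary operator perturbations, see [HL, V].

Colombo, Mariani and Rigoli [CMR] extended a theorem of Hamilton [H] (see also [DK]). Their result implies that a nonconstant harmonic map to a unit sphere with $\operatorname{Ric}=\alpha\psi^*g_{\mathbb S}$ and $\alpha\ge n-1$ is a totally geodesic homothety. Like the bound $R\ge R_0$, this comes from the Bochner formula, whose curvature term loses its sign for $\alpha<n-1$.

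### New results

**Theorem A.** *Let $g$ be any smooth metric and let $j,k\ge1$ with $\lambda_j(g)\ne0$. Put $R=\lambda_k(g)/\lambda_j(g)$ and suppose $R\ne0,1$. Then $g$ is critical for $\lambda_k/\lambda_j$ if and only if there are finite tuples $u$ in $E_{\lambda_j}$ and $v$ in $E_{\lambda_k}$ such that:*

1. *$|u|=|v|=:w$, and the set $Z=\{w=0\}$ is finite;*
2. *on $M\setminus Z$, the sphere-valued maps $\phi=u/w$ and $\psi=v/w$ are harmonic for $\hat g=w^{4/(n-2)}g$, and*
$$\psi^*g_{\mathbb S}-R\,\phi^*g_{\mathbb S}=c(R-1)\operatorname{Ric}_{\hat g}.\tag{2}$$

*The components of each tuple may be taken $L^2$-orthogonal. At distance $r$ from a point of $Z$ one has $w^2=ar^{2d}+O(r^{2d+1})$, with $a>0$ and an integer $d\ge1$. Thus $\hat g$ has at worst isolated conical points.*

*If $R=1$, then $g$ is always critical. If $R=0$, it is critical if and only if some nonzero tuple $v$ in $\ker L_g$ satisfies (2) on $\{v\ne0\}$, with $w=|v|$.*

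For $j=1$, the set $Z$ is empty and $\phi$ is constant. So (1) characterizes the critical metrics of $\lambda_k/\lambda_1$ with nonzero value, for every $k\ge2$ and either sign of $\lambda_1$. The case $k=2$, $\lambda_1>0$ is [E1, Theorem 1.1].

A sign-changing function has infinitely many zeros. Hence a critical ratio other than $0$ or $1$ never involves a simple eigenvalue other than $\lambda_1$.

The second theorem goes beyond the Bochner threshold.

**Theorem B.** *For each $n\ge2$ there is $\delta_n>0$ with the following property. Let $(M^n,g)$ be closed and connected, and let $\psi:M\to\mathbb S^m$ be a nonconstant harmonic map, with $m$ arbitrary. If*
$$\operatorname{Ric}_g=\alpha\,\psi^*g_{\mathbb S}\quad\text{for a constant }\alpha>n-1-\delta_n,$$
*then $\alpha=n-1$ and $\psi$ is a homothety onto a great $n$-sphere.*

No bound on volume, diameter or spectral index is assumed.

**Corollary B′.** *For each $n\ge3$ there is $\varepsilon_n>0$ with the following property. Let $g$ be critical for some $\lambda_k/\lambda_1$, with $k\ge2$ and $\lambda_1>0$. Then $\pi_1(M)$ is virtually abelian of rank $q\le n-2$, and either*
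$$\lambda_k/\lambda_1\ge R_q+\varepsilon_n,$$
*or $\lambda_k/\lambda_1=R_q$ and the universal cover of $(M,g)$ is homothetic to $\mathbb S^{n-q}\times\mathbb R^q$. In particular, if $\lambda_k/\lambda_1<\frac{n+2}{n-2}+\varepsilon_n$, then $(M,g)$ is a round sphere.*

**Theorem C.** *Let $n\ge3$.*

1. *The round conformal class of $\mathbb S^n$ contains a sequence of metrics, each critical for some $\lambda_k/\lambda_1$, whose critical values are distinct, lie in $(R_0,R_1)$, and converge to $R_1$.*
2. *For every closed orientable surface $\Sigma$ of genus at least two, $\Sigma\times T^{n-2}$ carries a critical metric of $\lambda_2/\lambda_1$ with $\lambda_1<0$.*

Part 1 shows that the gap above the sphere cannot reach $R_1$. Part 2 contrasts with the positive case, where aspherical manifolds have no critical metrics [E1].

The constants $\delta_n$ and $\varepsilon_n$ come from a compactness argument and are not explicit. We do not know whether $Z$ can be nonempty.

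## 2. The first variation

Along an analytic path of metrics, the eigenvalues and orthonormal eigenfunctions form analytic branches, by the Rellich–Kato theorem [K]. For a fixed eigenvalue $\nu$, put
$$b_g(f,f')=\int_M\big(\langle df,df'\rangle_g+(cS_g-\nu)ff'\big)\,dv_g.$$
By [E1, §2.1], for fixed $f\in E_\nu$ the derivative of $b_g(f,f)$ in a direction $\eta$ is $\int\langle T_\nu(f),\eta\rangle$, where
$$T_\nu(f)=\big[-df\otimes df+c\nabla^2(f^2)-cf^2\operatorname{Ric}\big]^0-\frac\nu n f^2g.\tag{3}$$
The superscript $0$ denotes the trace-free part. The same integral is the derivative of an eigenvalue branch with initial unit eigenfunction $f$. For a tuple, $T_\nu$ is summed over the components.

The next lemma is the vector-valued form of the computation in [E1, E2].

**Lemma 1.** *Let $f$ be a tuple in $E_\nu$. On $\{f\ne0\}$ put $w=|f|$, $\phi=f/w$ and $\hat g=w^{4/(n-2)}g$. Then $\phi$ is $\hat g$-harmonic and*
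$$T_\nu(f)=-w^2\big(\phi^*g_{\mathbb S}+c\operatorname{Ric}_{\hat g}\big).$$

*Proof.* Conformal covariance gives $L_{\hat g}\phi=\nu w^{-4/(n-2)}\phi$. So $\Delta_{\hat g}\phi$ is parallel to $\phi$, and $\phi$ is harmonic. Pairing with $\phi$ gives
$$|d\phi|^2_{\hat g}+cS_{\hat g}=\nu w^{-4/(n-2)}.$$
Hence both sides of the claimed identity have $g$-trace $-\nu w^2$. The trace-free parts agree because $\sum df_a\otimes df_a=dw\otimes dw+w^2\phi^*g_{\mathbb S}$ and
$$\operatorname{Ric}^0_{\hat g}=\Big[\operatorname{Ric}_g-\frac{2\nabla^2w}{w}+\Big(\frac1c-2\Big)\frac{dw\otimes dw}{w^2}\Big]^0.\qquad\square$$

## 3. The exact Clarke derivative

In this section $\lambda=\lambda_j(g)$ and $\mu=\lambda_k(g)$ are distinct. We show that any two eigenfunctions can be moved simultaneously to prescribed positions in their multiplicity blocks. This is what removes the spectral gap condition.

**Lemma 2.** *If $f_0,f\in E_\nu$, $f_0\not\equiv0$, and $f$ vanishes on $f_0^{-1}(0)$, then $f\in\mathbb Rf_0$.*

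*Proof.* Let $\Omega$ be a component of $\{f_0\ne0\}$. The function $f_\epsilon=\operatorname{sgn}(f)(|f|-\epsilon)_+\mathbf 1_\Omega$ is Lipschitz with compact support in $\Omega$. The ground state identity and $b_g(f,f_\epsilon)=0$ give
$$\int_\Omega f_0^2\,|d(f_\epsilon/f_0)|^2=b_g(f_\epsilon,f_\epsilon)=b_g(f_\epsilon-f,f_\epsilon)=O(\epsilon).$$
So $f/f_0$ is constant on $\Omega$. Unique continuation [Ar] finishes the proof. $\square$

The next lemma produces an arbitrary positive potential at second order. It uses the familiar fact that high-frequency transverse waves lower the averaged scalar curvature (compare [I]).

**Lemma 3.** *Let $V>0$ and $\omega$ be smooth functions, and let $\epsilon>0$. There are an analytic path of smooth metrics $g_t$ with $g_0=g$, and quadratic forms $Q_\nu$ on $E_\nu$ for $\nu\in\{\lambda,\mu\}$, such that:*

- *$\big|Q_\nu(f)+\int(V+\nu\omega)f^2\big|\le\epsilon\int f^2$ on $E_\nu$;*
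- *the branches issuing from $\nu$ are $\nu+\tau_at^2+O(t^3)$, and their initial eigenfunctions form an orthonormal eigenbasis of $Q_\nu$ with eigenvalues $\tau_a$.*

*Proof.* Take $g_t=g+t\gamma+t^2\omega g$ with $\gamma$ trace-free, and expand $b_{g_t}=b_0+tb_1+t^2b_2+\cdots$. Then
$$b_1(f,f')=-\int\Big(\gamma(\nabla f,\nabla f')+c\langle\operatorname{div}\gamma,d(ff')\rangle+c\langle\operatorname{Ric},\gamma\rangle ff'\Big).\tag{4}$$
The $t^2$-coefficient of $S_{g+t\gamma}$ is the standard expression
$$\gamma^{ab}\nabla^l\nabla_l\gamma_{ab}-2\gamma^{ab}\nabla_a(\operatorname{div}\gamma)_b+\tfrac34|\nabla\gamma|^2-\tfrac12\nabla_l\gamma_{ab}\nabla^a\gamma^{lb}-|\operatorname{div}\gamma|^2+\mathrm{Rm}*\gamma*\gamma .$$
Integrate by parts, and use (3) for the term $t^2\omega g$. For unit $f\in E_\nu$ this gives
$$b_2(f,f)=\int\Big(-\frac c4|\nabla\gamma|^2+\frac c2|\operatorname{div}\gamma|^2-\nu\omega\Big)f^2+O(\|\gamma\|_{C^0}\|\gamma\|_{C^1}).\tag{5}$$

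Suppose that $b_1$ vanishes on $E_\nu\times E_\nu$. Let $G_\nu:H^{-1}\to H^1$ be the reduced resolvent, which inverts $L_g-\nu$ on $E_\nu^\perp$. Expand the eigenvalue equation along a branch with initial eigenfunction $f$. At order $t$, the eigenvalue has zero derivative and $\dot f=-G_\nu b_1f$ modulo $E_\nu$. At order $t^2$, testing against $E_\nu$ gives the second assertion, with
$$Q_\nu(f)=b_2(f,f)-\langle b_1f,G_\nu b_1f\rangle.\tag{6}$$

It remains to choose $\gamma$. Let $U$ be the complement of the cut locus of a point, and let $\vartheta$ be a normal coordinate on $U$. Since $U$ is contractible and $n\ge3$, there are orthonormal one-forms $\xi_1,\xi_2$ on $U$ orthogonal to $d\vartheta$. Since $U$ has full measure, we can choose $\chi\in C_c^\infty(U)$ with $\frac c4\chi^2$ as close to $V$ in $L^1$ as we like. Set
$$\kappa=\frac{\chi}{|d\vartheta|}(\xi_1\otimes\xi_1-\xi_2\otimes\xi_2),\qquad \tilde\gamma_N=\frac{\cos(N\vartheta)}N\,\kappa .$$
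Because $\kappa(\nabla\vartheta,\cdot)=0$, both $\tilde\gamma_N$ and its divergence are $O(1/N)$.

Consider the linear map $\Lambda:\gamma\mapsto(b_1|_{E_\lambda},b_1|_{E_\mu})$ on smooth trace-free tensors. It has finite rank. Fix a linear right inverse $P$ on its image, and put $\gamma_N=\tilde\gamma_N-P\Lambda\tilde\gamma_N$. By (4), the correction is $O(1/N)$ in every $C^r$ norm. Thus $\Lambda\gamma_N=0$ and
$$|\gamma_N|+|\operatorname{div}\gamma_N|=O(1/N),\qquad |\nabla\gamma_N|^2=2\chi^2\sin^2(N\vartheta)+O(1/N).$$
By (4), $\|b_1f\|_{H^{-1}}=O(1/N)$ for unit $f\in E_\nu$. Now (5), (6) and the Riemann–Lebesgue lemma give
$$Q_\nu(f)\longrightarrow-\int\Big(\frac c4\chi^2+\nu\omega\Big)f^2 .$$
Take $N$ large. $\square$

**Proposition 4.** *Let $f_\lambda\in E_\lambda$ and $f_\mu\in E_\mu$ be unit vectors. There are metrics $g_i\to g$ in $C^\infty$ such that $\lambda_j(g_i)$ and $\lambda_k(g_i)$ are simple, with unit eigenfunctions converging in $H^1$ to $f_\lambda$ and $f_\mu$.*

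*Proof.* Let $m=\dim E_\lambda$, and let $j$ be the $l$-th index of its block. By Lemma 2, evaluations at zeros of $f_\lambda$ span the annihilator of $f_\lambda$ in $E_\lambda^*$. Choose zeros $p_1,\dots,p_{m-1}$ giving a basis of it. The quadratic form
$$f\mapsto-\sum_{i<l}f(p_i)^2+\sum_{i\ge l}f(p_i)^2$$
has index $l-1$ and kernel $\mathbb Rf_\lambda$. Its $l$-th eigenvalue is therefore simple, with eigenvector $f_\lambda$.

Smoothing the point masses gives $a_\lambda\in C^\infty(M)$ such that the form $\int a_\lambda f^2$ on $E_\lambda$ has a simple $l$-th eigenvalue, with eigenvector as close to $f_\lambda$ as we like. Construct $a_\mu$ in the same way. Put
$$\omega=\frac{a_\lambda-a_\mu}{\mu-\lambda},\qquad V=C-a_\lambda-\lambda\omega,$$
where the constant $C$ is large enough that $V>0$. Then $-(V+\nu\omega)=a_\nu-C$ for both values of $\nu$. The constant affects neither the eigenvectors nor their order. Apply Lemma 3 with $\epsilon$ small, and then take $t\ne0$ small. $\square$

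Let $K_\nu$ be the convex hull of $\{T_\nu(f):f\in E_\nu,\ \|f\|_2=1\}$. It is a compact subset of a finite-dimensional space. It consists of the tensors $T_\nu(f)$ for tuples $f$ with $\int|f|^2=1$.

**Proposition 5.** *If $\lambda\ne0$, $F=\lambda_k/\lambda_j$ and $R=\mu/\lambda$, then*
$$F^\circ(g;\eta)=\max\Big\{\int\langle T,\eta\rangle:\ T\in\lambda^{-1}(K_\mu-RK_\lambda)\Big\}.$$
*Consequently, $g$ is critical if and only if $0\in K_\mu-RK_\lambda$.*

*Proof.* Along a short segment $g'+t\eta$, the function $F$ is continuous and piecewise analytic. Away from finitely many $t$, its derivative is
$$\frac1{\lambda_j}\int\big\langle T_{\lambda_k}(f')-F\,T_{\lambda_j}(f),\eta\big\rangle\tag{7}$$
for some unit eigenfunctions $f,f'$ of the current metric. After an integration by parts, (7) is continuous in the metric in $C^2$ and in the functions in $H^1$. As the metric tends to $g$, unit eigenfunctions subconverge in $H^1$ to unit elements of $E_\lambda$ and $E_\mu$. This proves "$\le$".

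The maximum is attained at a pair of unit eigenfunctions. Apply Proposition 4 to this pair. The derivative of $F$ at $g_i$ in the direction $\eta$ is given by (7) and converges to the maximum. This proves "$\ge$". The last assertion follows by separating a point from a compact convex set. $\square$

## 4. Proof of Theorem A

Near $g$, neither $\lambda_k-\lambda_j$ nor $\lambda_j$ changes sign. So if $R=1$, the metric $g$ is a local extremum, hence critical.

Let $R\ne1$, and keep the notation $\lambda,\mu$. By Proposition 5, $g$ is critical if and only if
$$T_\mu(v)=R\,T_\lambda(u)\tag{8}$$
for some tuples with $\int|u|^2=\int|v|^2>0$. An orthogonal change of components diagonalizes the Gram matrix of a tuple and does not affect (8).

If $R=0$, the claim follows from Lemma 1, since $\{v\ne0\}$ is dense by unique continuation.

Assume $R\ne0,1$. Conditions 1 and 2 imply (8) on $M\setminus Z$ by Lemma 1, and then on $M$ by continuity. Conversely, assume (8). Its trace gives $|u|=|v|$, and Lemma 1 gives condition 2 on $\{w>0\}$. It remains to study a zero $p$ of $w$.

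By strong unique continuation [Ar], $u$ vanishes at $p$ to a finite order $d\ge1$. So does $v$, because $|u|=|v|$. In normal coordinates, the leading terms $u_d,v_d$ are tuples of homogeneous harmonic polynomials with
$$|u_d|^2=|v_d|^2=:W\not\equiv0.$$
Since $2|du_d|^2=\sum_i\partial_i^2W$, the part of $T_\lambda(u)$ of degree $2d-2$ is
$$\mathcal T(u_d)=-du_d\otimes du_d+c\,\partial^2W+\frac{\sum_i\partial_i^2W}{4(n-1)}\,g_{\rm eucl}.$$
On the unit sphere, homogeneity gives
$$\mathcal T(u_d)(\partial_r,\partial_r)=-d^2W+2d(2d-1)cW+\frac{2d(2d+n-2)W-\Delta_{\mathbb S^{n-1}}W}{4(n-1)}=-\frac{\Delta_{\mathbb S^{n-1}}W}{4(n-1)}.$$
This depends only on $W$, so $v_d$ gives the same value. But (8) says that $\mathcal T(v_d)=R\,\mathcal T(u_d)$, and $R\ne1$. Hence $W$ is harmonic on $\mathbb S^{n-1}$, so it equals a constant $a>0$ there.

Thus $w^2=ar^{2d}+O(r^{2d+1})$. In particular $p$ is an isolated zero, and $Z$ is finite. $\blacksquare$

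## 5. The gap theorem

We use Bishop–Gromov comparison and three published results. The first two hold on closed $n$-manifolds with $\operatorname{Ric}\ge0$.

- **Heat kernel bound** [LY]. The heat kernel satisfies $H_t(p,y)\ge C(n)^{-1}\operatorname{Vol}(B_{\sqrt t}(p))^{-1}e^{-d(p,y)^2/(3t)}$.
- **Segment inequality** [CC]. For $D\ge0$, let $I(x,y)$ be the integral of $D$ along the minimizing geodesic from $x$ to $y$, which is unique for almost every pair. The mean of $I$ over $B_r(p)\times B_r(p)$ is at most $C(n)r$ times the mean of $D$ over $B_{2r}(p)$.
- **Convergence theorem** [An, Co]. Suppose closed $n$-manifolds with uniformly bounded $|\operatorname{Ric}|$ converge to $\mathbb S^n$ in the Gromov–Hausdorff sense. Then, after diffeomorphisms, a subsequence converges in $C^{1,\beta}$, for $0<\beta<1$.

Step 2 below adapts the method of eigenvalue pinching (see [P]).

### Proof of Theorem B

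Write $h=\psi^*g_{\mathbb S}$, $e=\operatorname{tr}h$, $A=\nabla d\psi$ and $\delta=n-1-\alpha$. We may assume $\alpha>0$. The Bochner formula for $d\psi$ and the equation $\operatorname{Ric}=\alpha h$ give
$$-\tfrac12\Delta h=\mathcal A+(1+\alpha)h^2-eh,\qquad \mathcal A_{ab}=\sum_l\langle A_{al},A_{bl}\rangle.\tag{9}$$
Its trace is
$$-\tfrac12\Delta e=|A|^2+(1+\alpha)|h^0|^2-\frac\delta ne^2.\tag{10}$$
Integrating (10) shows that $\delta\ge0$.

Suppose there is a sequence of counterexamples with $\delta\to0$. We omit the index, and $o(1)$ refers to this sequence. Rescale $g$ so that $\max e=e(p)=n$. Then $0\le\operatorname{Ric}\le n(n-1)g$, and $\psi$ is $\sqrt n$-Lipschitz.

As an $\mathbb R^{m+1}$-valued function, $\psi$ has Hessian $\nabla^2\psi=A-h\otimes\psi$. Put $D=|\nabla^2\psi+g\otimes\psi|$. Then
$$D^2=|A|^2+|h-g|^2\le|A|^2+|h^0|^2+(n-e).$$

**Step 1: the diameter is at most $\pi+o(1)$.** Let $P_t$ be the heat semigroup. We have $\frac d{dt}P_t(n-e)=P_t\Delta e$ and $e(p)=n$. So (10) gives
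$$P_t(n-e)(p)+2\int_0^tP_s\big(|A|^2+|h^0|^2\big)(p)\,ds\le2n\delta t.$$
Take $t=2$ and use the heat kernel bound for times in $[1,2]$. The mean of $D^2$ over $B_{12}(p)$ is then at most $C(n)\delta$.

By the segment inequality, $I$ has mean $o(1)$ over $B_6(p)\times B_6(p)$. By Markov's inequality and Bishop–Gromov, there is a set of *good pairs* on which $I=o(1)$ uniformly and which is $o(1)$-dense in $B_5(p)\times B_5(p)$.

On unit vectors, $\operatorname{Ric}\ge\alpha(1-D)$. For a good pair at distance $\ell>0$, the second variation formula with test function $\sin(\pi t/\ell)$ therefore gives
$$\frac{(n-1)\pi^2}{2\ell}\ge\alpha\Big(\frac\ell2-I\Big).$$
So $\ell\le\pi+o(1)$, and $B_5(p)$ has diameter at most $\pi+o(1)<5$. As $M$ is connected, $M=B_5(p)$. In particular $D^2$ has mean $o(1)$ over $M$.

**Step 2: $M$ converges to $\mathbb S^n$.** Along a unit-speed geodesic $\sigma$ we have $|(\psi\circ\sigma)''+\psi\circ\sigma|\le D$. Hence
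$$\big|\psi(\sigma(t))-\cos t\,\psi(\sigma(0))-\sin t\,d\psi(\dot\sigma(0))\big|\le\int_0^tD(\sigma(s))\,ds.\tag{11}$$
Pairing with $\psi(\sigma(0))$ gives
$$\langle\psi(x),\psi(y)\rangle=\cos d(x,y)+o(1)$$
for good pairs, and then for all pairs by the Lipschitz bound. With Step 1, this shows that $\psi$ changes distances by $o(1)$.

By Liouville's theorem, $J(\xi)=\int_0^\pi D(\exp t\xi)\,dt$ has mean $o(1)$ on the unit tangent bundle. So we can choose $x_0\in M$ such that the following are all $o(1)$: the value $D(x_0)$, the mean of $I(x_0,\cdot)$, and the mean of $J$ on the unit sphere of $T_{x_0}M$.

Then $d\psi_{x_0}$ is isometric up to $o(1)$. Its image and $\psi(x_0)$ span an $(n+1)$-dimensional space, which cuts out a great $n$-sphere $\Sigma$.

The points $y$ with $I(x_0,y)=o(1)$ are $o(1)$-dense in $M$. So (11) puts $\psi(M)$ within $o(1)$ of $\Sigma$. The directions $\xi$ at $x_0$ with $J(\xi)=o(1)$ are also $o(1)$-dense. So (11) puts $\Sigma$ within $o(1)$ of $\psi(M)$. Thus $M\to\mathbb S^n$ in the Gromov–Hausdorff sense.

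By the convergence theorem, we may assume that $M=\mathbb S^n$ and $g\to g_{\mathbb S}$ in $C^{1,\beta}$.

**Step 3: the target reduces to $\mathbb S^n$.** Count $0$ as the first eigenvalue of $\Delta_g$. By min–max, the $(n+3)$-rd eigenvalue tends to $2(n+1)$. Since $e\le n$, the operator $\Delta_g-e$ eventually has at most $n+2$ nonpositive eigenvalues. Testing with constants shows that the first is negative. Its kernel therefore has dimension at most $n+1$.

The components of $\psi$ lie in this kernel. So $\psi(M)$ lies in a great $n$-sphere, and we may take $m=n$.

Elliptic $L^p$ estimates for $\Delta_g\psi=e\psi$ now bound $\psi$ in $C^{1,\beta}$. Hence $h-g$ is equicontinuous. It tends to zero in $L^2$, so it tends to zero uniformly.

**Step 4: exact rigidity.** First let $n\ge3$. Differentiating $h_{ab}=\langle\psi_a,\psi_b\rangle$ gives
$$2\langle A_{ab},\psi_l\rangle=\nabla_ah_{bl}+\nabla_bh_{al}-\nabla_lh_{ab}.$$
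By Step 3, the $\psi_l$ form an almost orthonormal basis of the whole tangent space of the target. So $|A|\le C|\nabla h|$. The contracted Bianchi identity gives $\operatorname{div}h^0=\frac{n-2}{2n}de$. Therefore $|A|\le C(n)|\nabla h^0|$.

Pair (9) with $h^0$ and integrate:
$$0=\int\Big(\tfrac12|\nabla h^0|^2+\langle\mathcal A,h^0\rangle+\Big(\tfrac{2(1+\alpha)}n-1\Big)e|h^0|^2+(1+\alpha)\operatorname{tr}\big((h^0)^3\big)\Big).$$
Since $h^0\to0$ and $e\to n$ uniformly, the right side is at least
$$\int\Big(\big(\tfrac12-o(1)\big)|\nabla h^0|^2+\big(n-o(1)\big)|h^0|^2\Big).$$
So eventually $h^0=0$. Then $e$ is constant by the Bianchi identity, and $h=g$.

If $n=2$, Step 3 shows that $\psi$ is a local diffeomorphism onto $\mathbb S^2$, hence a diffeomorphism. The equation reads $K_gg=\alpha h$, so $K_g\,dv_g=\alpha\,dv_h$. Gauss–Bonnet gives $\alpha=1$. Then (10) gives $A=0$ and $h^0=0$, and again $h=g$.

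In both cases $\psi$ is a Riemannian covering of $\mathbb S^n$, hence an isometry, and $\alpha=n-1$. This contradicts the choice of the sequence. $\blacksquare$

### Proof of Corollary B′

Put $R=\lambda_k/\lambda_1>1$. By Theorem A,
$$\operatorname{Ric}_{\hat g}=\alpha\psi^*g_{\mathbb S}\ge0,\qquad \alpha=\frac1{c(R-1)}.$$
Also $cS_{\hat g}=\lambda_1u^{-4/(n-2)}>0$, where $u>0$ is a first eigenfunction.

By the Cheeger–Gromoll theorem [CG], $\pi_1(M)$ is virtually abelian of some rank $q$, and the universal cover of $(M,\hat g)$ is $X\times\mathbb R^q$ with $X$ closed. Since $S_{\hat g}>0$, we have $\dim X\ge2$.

The lift of $\psi$ is constant along $\mathbb R^q$, because $\operatorname{Ric}$ vanishes there. So it defines a nonconstant harmonic map on $X$ satisfying the same equation. Choose $\varepsilon_n<R_1-R_0$ so small that $R<R_q+\varepsilon_n$ implies $\alpha>n-q-1-\delta_{n-q}$ for each $q\le n-2$. In that case Theorem B shows that $X$ is round and $R=R_q$. Then $S_{\hat g}$ is constant, so $u$ is constant and $g$ is homothetic to $\hat g$. $\blacksquare$

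**Remark.** If $\operatorname{Ric}_g=\alpha g_{\mathbb S}$ on $\mathbb S^n$ with $\alpha>0$, the identity map is harmonic [H]. So Theorem B also shows that this prescribed Ricci equation has no solution for $n-1-\delta_n<\alpha<n-1$.

## 6. Proof of Theorem C

Both parts use the following construction. Suppose $\psi:(M,\hat g)\to\mathbb S^m$ is harmonic, $\operatorname{Ric}_{\hat g}=\alpha\psi^*g_{\mathbb S}$ with $\alpha\ne0$, and $e=|d\psi|^2_{\hat g}>0$ everywhere. Put $g=e\hat g$ and $u=e^{-(n-2)/4}$. Conformal covariance gives
$$L_g(uf)=u\,(e^{-1}\Delta_{\hat g}+c\alpha)f.\tag{12}$$
So $u$ is a first eigenfunction with $\lambda_1=c\alpha$, and the components of $u\psi$ have eigenvalue $1+c\alpha$. By Theorem A, $g$ is critical for $\lambda_k/\lambda_1$ whenever $\lambda_k=1+c\alpha$. The critical value is $1+1/(c\alpha)$.

### Part 1

We use a shooting argument in the spirit of [BC]. On $\mathbb R\times\mathbb S^{n-1}$ take
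$$\hat g=\exp(2\sigma(s))\,(ds^2+g_{\mathbb S}),\qquad \psi(s,x)=(\sin\theta(s),\ x\cos\theta(s)),\qquad z=\sigma'.$$
Then
$$\operatorname{Ric}_{\hat g}=-(n-1)z'\,ds^2+\big((n-2)(1-z^2)-z'\big)g_{\mathbb S}.$$
Harmonicity and the equation $\operatorname{Ric}_{\hat g}=\alpha\psi^*g_{\mathbb S}$ amount to the system
$$\theta''+(n-2)z\theta'+(n-1)\sin\theta\cos\theta=0,\qquad (n-1)z'=-\alpha\theta'^2,\tag{13}$$
together with the constraint
$$\rho^2:=\sin^2\theta+\frac{\theta'^2}{n-1}=1-\frac{n-2}\alpha(1-z^2).\tag{14}$$
Differentiation shows that (13) preserves (14). Let $\alpha\in[n-2,n-1]$.

*The first pole.* Near $(\theta,\theta',z)=(\pi/2,0,1)$, the constraint surface is a graph over $(\theta,\theta')$. On it, this point is an analytic saddle with exponents $1$ and $-(n-1)$. Take the unstable orbit with $\pi/2-\theta\sim r:=\exp s$ as $s\to-\infty$. It depends continuously on $\alpha$.

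The unstable curve is analytic, and the flow on it is analytically linearizable. So the orbit is analytic in $r$ at $r=0$. By the symmetry $\theta\mapsto\pi-\theta$, the function $\pi/2-\theta$ is odd in $r$ and $z$ is even. Hence $\sigma-s$ is even and analytic in $r$. Therefore $\hat g$ and $\psi$ extend smoothly across $r=0$, with $d\psi\ne0$ there.

*The turning point.* The function $z$ is strictly decreasing, since $\theta$ is analytic and nonconstant. As long as $z\ge0$, (14) gives $\rho<1$, so $|\theta|<\pi/2$ and the solution stays bounded.

Suppose $z>0$ for all $s$, with limit $z_\infty$. On the $\omega$-limit set $z$ is constant, so $\theta'=0$ and $\sin\theta\cos\theta=0$. As $\rho<1$ there, we get $\theta=0$. Thus $\rho\to0$ and
$$z_\infty^2=1-\frac\alpha{n-2}.$$
For $\alpha>n-2$ this is impossible. So $z$ has a unique zero $s_\alpha$, which is continuous in $\alpha$ by strict monotonicity.

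For $\alpha=n-2$ we have $\rho^2=z^2$, so a zero of $z$ would be an equilibrium. In that case $z>0$ for all $s$, and $(\theta,\theta',z)\to0$.

*Winding.* While $z\ge0$ we have $\rho>0$. Define $\Theta$ continuously by
$$\sin\theta=\rho\cos\Theta,\qquad \theta'=-\sqrt{n-1}\,\rho\sin\Theta,\qquad \Theta(-\infty)=0.$$
From (13),
$$\Theta'=\sqrt{n-1}\cos\theta-(n-2)z\sin\Theta\cos\Theta.$$
So $\Theta$ crosses multiples of $\pi/2$ only upwards. For $\alpha=n-2$ we have $\Theta'\to\sqrt{n-1}$, so $\Theta\to\infty$. Continuous dependence and upward crossing imply that $\Theta(s_\alpha)\to\infty$ as $\alpha\downarrow n-2$.

For $\alpha=n-1$ the orbit is, up to translation, $\sin\theta=z=-\tanh s$. It has $\Theta(s_\alpha)=\pi/2$.

Hence for each integer $i\ge2$ there is $\alpha_i\in(n-2,n-1)$ with $\Theta(s_{\alpha_i})=i\pi/2$. These numbers are distinct. They tend to $n-2$, because $\Theta(s_\alpha)$ is bounded on compact subsets of $(n-2,n-1]$.

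*The second pole.* At $s_{\alpha_i}$ we have $z=0$, and either $\theta=0$ or $\theta'=0$. By uniqueness, the solution is invariant under one of the symmetries
$$(s,\theta,z)\mapsto(2s_{\alpha_i}-s,\ \pm\theta,\ -z).$$
So it closes up smoothly at $s=+\infty$ as well. We obtain a metric in the round conformal class of $\mathbb S^n$. The differential $d\psi$ never vanishes, since $\cos\theta>0$ away from the poles.

The construction (12) gives critical metrics with values $1+1/(c\alpha_i)$. These lie in $(R_0,R_1)$ and converge to $R_1$.

### Part 2

Realize $\Sigma$ as a Lawson minimal surface $\psi:\Sigma\to\mathbb S^3$, with induced metric $h$. The first positive eigenvalue of $\Delta_h$ is $2$, by Choe and Soret [CS].

Put $\alpha=2\pi\chi(\Sigma)/\operatorname{Area}(h)<0$. By Gauss–Bonnet we can solve $\Delta_h\varphi=\alpha-K_h$. For a flat metric $g_T$ on $T^{n-2}$, the metric
$$\hat g=\exp(2\varphi)\,h+g_T$$
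has $\operatorname{Ric}_{\hat g}=\alpha h$. The map $\psi$, extended constantly along the torus, is $\hat g$-harmonic with $e=2\exp(-2\varphi)>0$. Moreover
$$e^{-1}\Delta_{\hat g}=\tfrac12\Delta_h+e^{-1}\Delta_{g_T}.$$
Choose the torus so small that its first positive eigenvalue exceeds $\max e$. Then the first positive eigenvalue of $e^{-1}\Delta_{\hat g}$ is $1$. By (12), $\lambda_1=c\alpha<0$ and $\lambda_2=1+c\alpha$, so $g=e\hat g$ is critical for $\lambda_2/\lambda_1$. $\blacksquare$
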